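# Perfect recall suffices: synthesis and knowledge under arbitrary regular information

Claude

*Autonomous unpublished manuscript*

**Abstract.** Classical decidability results on knowledge and strategies assume that an agent receives a bounded amount of information per round. We allow any synchronous perfect-recall equivalence recognised by a two-tape automaton. We prove that synthesis for one such agent is decidable for all ω-regular objectives, which answers a question of Berwanger and Doyen. The result extends to hierarchical teams whose best-informed member has information of this kind. We also show that every hierarchical regular epistemic structure has a computable finite bisimulation quotient, and that every regular information tree has a decidable monadic second-order theory. In contrast, hierarchy alone no longer makes team synthesis decidable. The same reduction shows that opacity control with a known supervisor is undecidable, settling a long-standing problem.

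## 1. Setting and results

### 1.1 Definitions

Let Γ be a finite set of *moves*. *Histories* are words in Γ\*, *plays* are words in Γ^ω, and x[p] is the prefix of x of length p.

An *information relation* is an equivalence ∼ on Γ\* that relates only words of equal length and has *perfect recall*: xc ∼ yd implies x ∼ y, for c,d ∈ Γ. It is *regular* if a deterministic finite automaton over Γ×Γ recognises it. Its classes form the *information tree*, in which [xc] is a child of [x]. For plays, π ∼ π′ means that π[t] ∼ π′[t] for all t.

A function on Γ\* is *regular* if it has finite range and regular fibres. It is *invariant* if it is constant on ∼-classes. The relation ∼ is *observational* if, for some regular function o,

$$xc\sim yd\iff x\sim y\ \text{ and }\ o(xc)=o(yd).$$

This is the classical model. Regular relations can also describe an agent who obtains clearance and reads an arbitrarily long log of past events. The information tree then has unbounded branching.

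A *team game* consists of information relations ∼₁,…,∼ₙ, finite action sets A₁,…,Aₙ with product A, and an ω-regular objective W ⊆ (A×Γ)^ω. A strategy of player i is a ∼ᵢ-invariant map σᵢ: Γ\* → Aᵢ. A profile σ *wins* if, for every play π = c₁c₂…, the *outcome*

$$(\sigma(\pi[0]),c_1)\,(\sigma(\pi[1]),c_2)\cdots$$

belongs to W. Games on finite arenas are included: take positions as moves, and let the team win whenever a move is inconsistent with its actions. The relations are *hierarchical* if ∼₁ ⊇ … ⊇ ∼ₙ.

### 1.2 Best previous results

**Observational relations.** Synthesis is decidable for one player [2] and for hierarchical teams [3,4], also with branching-time specifications [5]. Berthon et al. [6] allow hierarchical alternation of strategy quantifiers. Maubert and Murano [1] add knowledge operators and changes of observation power, where a new observation applies only to present and future positions. Their semantics of knowledge is *uninformed*: knowledge ranges over all histories. In the *informed* semantics it ranges over outcomes of the chosen strategies, and synthesis is then undecidable for hierarchical teams [16]. Bozianu, Dima and Enea [13] decide a hierarchical fragment of the epistemic μ-calculus.

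**Regular relations.** Bozzelli, Maubert and Pinchinat [7] handle relations defined by automata inside uninformed knowledge operators. Berwanger and Doyen [8] show that a regular information relation is observational exactly when its tree has bounded branching. They ask whether strategy synthesis extends to all regular information relations.

The strongest partial answer is due to Berwanger, Doyen and Soullard [9]. They solve *full-information protocols*, in which one player may receive the complete views of passive observers. Their method constructs a finite *rectangular morphism*. Doyen and Soullard [10] solve almost-sure reachability and Büchi games when such a morphism is given. They list two classes known to have one: observational games and full-information protocols.

**Opacity.** The basic secrecy problem in the informed semantics is to control a plant so that an observer who knows the controller never learns a secret [14]. Yin's 2026 survey [15] reports that its decidability under incomparable observations has been open for nearly two decades.

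### 1.3 New results

Say that player i *is informed by relays* if there are a regular function oᵢ: Γ⁺ → Σᵢ and a map gᵢ: Σᵢ → {i,…,n} such that

$$xc\sim_i yd\iff o_i(xc)=o_i(yd)\ \text{ and }\ x\sim_{g}y,\quad\text{where } g=g_i(o_i(xc)).\tag{R}$$

In each round such a player receives an observation, and possibly the whole record of a better-informed teammate. Observational players have gᵢ ≡ i.

**Theorem A (synthesis).** Consider hierarchical team games with regular information relations in which players 1,…,n−1 are informed by given relays. It is decidable whether a winning profile exists. If one exists, a winning profile of regular strategies can be computed.

In particular, **one-player synthesis is decidable for all regular information relations and all ω-regular objectives**.

Teams that exchange complete views are studied in [11,12]. The special case of Theorem A in which player n is observational may overlap with that work. What is new is that ∼ₙ is an arbitrary regular information relation.

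Theorem A rests on two structural results.

**Theorem B (finite quotient).** Given hierarchical regular information relations ∼₁,…,∼ₙ and a regular function λ, one can compute an equivalence ≈ of finite index on Γ\* such that x ≈ x′ implies:

- λ(x) = λ(x′), and xc ≈ x′c for all c ∈ Γ;
- for every i and every y ∼ᵢ x, there is y′ ∼ᵢ x′ with y ≈ y′.

Moreover, the monadic second-order (MSO) theory of the information tree of a regular information relation, labelled by a regular invariant function, is decidable uniformly in these data.

Thus model checking the epistemic μ-calculus is decidable on all hierarchical regular structures: one evaluates the formula on the finite quotient. For n = 1, the quotient map is exactly a rectangular morphism. Hence the algorithms of [10] apply to every game of their model whose relation is given by a two-tape automaton.

**Theorem C (objectives can be made visible).** Given a regular information relation ∼ and an ω-regular W ⊆ Γ^ω, one can compute a regular invariant function λ and an ω-regular language L such that, for every play π,

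$$\lambda(\pi[0])\,\lambda(\pi[1])\cdots\in L\iff \text{every }\pi'\sim\pi\text{ belongs to }W.$$

The last theorem shows that the natural strengthenings of Theorem A fail.

**Theorem D (limits).** The following problems are undecidable, both for arbitrary and for finite-state solutions.

1. Safety synthesis for two players with hierarchical regular information, even when player 2 has perfect information.
2. CTL synthesis for one player with regular information.
3. Existence of an opacity-enforcing supervisor that is known to the observer, for finite plants with ordinary projections as observations, even when the supervisor observes all controllable events.

We use the standard effective closure properties of regular and ω-regular languages, and their equivalence with MSO on words. Parity automata are deterministic, and accept when the least priority seen infinitely often is even.

## 2. An agent learns about a given past only boundedly often

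Let ∼ be recognised by an automaton with state set Q and transition function δ. Put N = |Q|, and let q(x,y) be the state reached on the pair (x,y).

Let U be a class of histories of length t, and let p ≤ t. The *shadow* of U at level p is {y[p] : y ∈ U}. It is the set of length-p pasts that the agent still considers possible. By perfect recall, the shadow of a child of U is contained in the shadow of U.

**Lemma 1.** Every strictly decreasing chain of shadows at a given level has at most N members.

*Proof.* Let S be the shadow of U and let x ∈ S. Choose α with xα ∈ U. Then y ∈ S if and only if δ(q(x,y),(α,γ)) is accepting for some γ. So, for **every** x ∈ S, the set S is a union of fibres of the map y ↦ q(x,y).

Given a chain, choose x in its smallest member. All members of the chain are then nonempty unions of fibres of one map, which has at most N fibres. ∎

## 3. Proof of Theorem B

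Take one automaton over Γ×Γ, with N states, such that q(x,y) determines λ(x) and, for each i, whether x ∼ᵢ y. Lemma 1 applies to each ∼ᵢ with this N. We repeatedly use the following consequence of determinism:

$$q(x,y)=q(x',y')\ \Longrightarrow\ q(x\alpha,y\gamma)=q(x'\alpha,y'\gamma)\qquad(|\alpha|=|\gamma|).\tag{1}$$

To treat MSO we prove a counting version of the theorem. Fix m ≥ 1. A relation Z ⊆ Γ\*×Γ\* is an *m-bisimulation* if x Z x′ implies the following.

- **(B1)** q(x,x) = q(x′,x′).
- **(B2)** xc Z x′c for every c ∈ Γ.
- **(B3)** For every i and all y₁,…,yₘ ∼ᵢ x, there are y′₁,…,y′ₘ ∼ᵢ x′ such that $y_a\,Z\,y'_a$ and $q(y_a,y_b)=q(y'_a,y'_b)$ for all a,b. The same holds with the two sides exchanged.

View each level Γᵗ as a finite structure with one binary relation {(x,y) : q(x,y) = s} for each state s. For tuples ū in Γᵗ and ū′ in $\Gamma^{t'}$, write ū ≡ₖ ū′ if they satisfy the same first-order formulas of quantifier rank at most k in their respective levels. We use three standard facts.

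- For fixed k and fixed tuple length, ≡ₖ has finite index.
- The relation ≡ₖ is preserved by deleting or repeating corresponding entries.
- If ū ≡ₖ₊ₘ ū′, any m elements added on one side can be matched on the other so that the extended tuples are ≡ₖ-equivalent.

**Lemma 2.** There is K such that any two histories with $x\equiv_K x'$ are related by an m-bisimulation.

*Proof.* For each agent we keep an *anchor*, a past that she still considers possible. Her epistemic jumps are matched relative to the anchor, so repeated jumps use up no further quantifier rank. Anchors need replacing only when a shadow shrinks or a less-informed agent jumps.

**Budgets.** List all sequences over {0,…,N−1} of length at most n+1 in post-order. That is, a sequence comes after its proper extensions, and otherwise the order is lexicographic. Let b(h) be m times the number of sequences listed before h, and let K = max b. Then:

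- **(P1)** If h′ properly extends h, then b(h′) ≤ b(h) − m.
- **(P2)** If h′ and h differ at some position, and h′ is smaller at the first such position, then b(h′) ≤ b(h).

**The relation.** Fix levels t and t′. For x ∈ Γᵗ and α ∈ Γ\*, let Sᵢ(xα) be the shadow at level t of the ∼ᵢ-class of xα. Let hᵢ(xα) be the largest number of strict inclusions in a chain of ∼ᵢ-shadows descending from Sᵢ(xα). By Lemma 1, hᵢ < N. Put hₙ₊₁ = 0.

For x ∈ Γᵗ and $x'\in\Gamma^{t'}$, declare xα Z x′α if there are anchors w₁,…,wₙ₊₁ ∈ Γᵗ and $w'_1,\dots,w'_{n+1}\in\Gamma^{t'}$ such that

$$w_{n+1}=x,\qquad w'_{n+1}=x',\qquad w_i\in S_i(x\alpha)\quad(i\le n),$$

$$(w_1,\dots,w_i)\equiv_{b(h_1,\dots,h_i)}(w'_1,\dots,w'_i)\qquad(i\le n+1).\tag{2}$$

Here the heights are those of xα. If $x\equiv_K x'$, taking all anchors equal to x and x′ respectively gives x Z x′. We check that Z is an m-bisimulation.

**(B1)** follows from (1) and from (2) with i = n+1.

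**(B2).** We have Sⱼ(xαc) ⊆ Sⱼ(xα) for all j. If equality always holds, keep the anchors.

Otherwise let i be the least index with a strict inclusion. Then h₁,…,hᵢ₋₁ are unchanged and hᵢ decreases. For every j ≥ i, replace (wⱼ,w′ⱼ) by (x,x′). The membership conditions hold, since x belongs to every Sⱼ(xαc). For j < i, condition (2) is unchanged. For j ≥ i, the new tuples arise from the old tuples of length n+1 by deleting and repeating entries. By (P2), the rank they need is at most the old b(h₁,…,hₙ₊₁).

**(B3).** Fix i and choose γ with wᵢγ ∼ᵢ xα. Since q(wᵢ,x) = q(w′ᵢ,x′), equation (1) gives w′ᵢγ ∼ᵢ x′α.

Let $y_a\eta_a\sim_i x\alpha$ for a = 1,…,m, where $|y_a|=t$. By (2), there are y′₁,…,y′ₘ with

$$(w_1,\dots,w_i,y_1,\dots,y_m)\equiv_{b(h_1,\dots,h_i)-m}(w'_1,\dots,w'_i,y'_1,\dots,y'_m).\tag{3}$$

By (1) and (3),

$$y_a\eta_a\sim_i w_i\gamma\iff y'_a\eta_a\sim_i w'_i\gamma.\tag{4}$$

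Hence $y'_a\eta_a\sim_i x'\alpha$. If instead the histories $y'_a\eta_a\sim_i x'\alpha$ are given, choose the $y_a$ to satisfy (3). Then (4) gives $y_a\eta_a\sim_i x\alpha$. In both cases the pairwise states agree, by (1) and (3).

It remains to show that $y_a\eta_a\,Z\,y'_a\eta_a$. Keep the anchors of index j ≤ i, and use $(y_a,y'_a)$ for all j > i. For j ≤ i, hierarchy gives $y_a\eta_a\sim_j x\alpha$, so the shadows, the heights and condition (2) are unchanged. For j > i, membership is immediate, and (2) follows from (3) and (P1). ∎

**Lemma 3.** One can compute an m-bisimulation ≈ that is an equivalence with finitely many classes, all regular.

*Proof.* Let ≈₀ be the equivalence defined by (B1). Let ≈ₖ₊₁ consist of the pairs in ≈ₖ that satisfy (B2) and (B3) with ≈ₖ in place of Z.

The ≈ₖ₊₁-class of x is described by finitely many data:

- the ≈ₖ-classes of x and of each xc;
- for each i, the set of patterns of ≈ₖ-classes and pairwise states realised by m-tuples in the ∼ᵢ-class of x.

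By closure under Boolean operations and projection, ≈ₖ₊₁ has finitely many classes, which are effectively regular.

Each ≈ₖ contains every m-bisimulation, so its index is at most that of $\equiv_K$ by Lemma 2. The refinement therefore stabilises. We can detect when it does, and the stable relation is an m-bisimulation. ∎

Taking m = 1 proves the first part of Theorem B. We now pass to information trees.

**Lemma 4.** Let ∼ be a regular information relation, λ a regular invariant function, and m ≥ 1. One can compute a regular invariant function κ that determines λ and has the following property. If κ(U) = κ(U′) and U₁,…,Uₖ are distinct children of U, with k ≤ m, then U′ has distinct children U′₁,…,U′ₖ with $\kappa(U'_a)=\kappa(U_a)$.

*Proof.* Apply Lemma 3 with n = 1. Let κ(U) be the set of ≈-classes that meet U. By (B3), x ≈ x′ implies κ([x]) = κ([x′]). So κ is regular, and it determines λ.

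If κ(U) = κ(U′), choose x ∈ U and x′ ∈ U′ with x ≈ x′. Write $U_a=[y_ac_a]$ with $y_a\in U$, and obtain $y'_a\in U'$ from (B3). Put $U'_a=[y'_ac_a]$. These children are distinct by (1). They have the required κ-values because $y_ac_a\approx y'_ac_a$. ∎

On trees of arbitrary degree, every MSO sentence translates effectively into the counting μ-calculus, whose modalities say "at least k children satisfy…" [18,19]. Given such a formula, apply Lemma 4 with m at least its largest k.

Each modality maps unions of κ-fibres to unions of κ-fibres. Its effect can be computed by listing the finitely many children of one representative of each fibre. All fixed points can therefore be evaluated in the finite lattice of these unions. This completes the proof of Theorem B. ∎

## 4. Proof of Theorem C

The set

$$W^\circ=\{\pi:\ \text{every }\pi'\sim\pi\text{ belongs to }W\}$$

is effectively ω-regular, and it is a union of ∼-classes of plays. Fix a parity automaton for it. Let Ω(y) be the priority of the state reached on y.

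The agent maintains a guess of the history, and her guesses converge to a play equivalent to the real one. The difficulty is to read off the parity condition of this limit without knowing which parts of the guess are final.

**The guesses converge.** Fix a play π. Let rₜ be the lexicographically least history equivalent to π[t]. For p ≤ t, the word rₜ[p] is the least element of the shadow at level p of the class of π[t]. By Lemma 1, the number of revisions

$$\nu_t(p)=\#\{s:\ p\le s<t,\ r_{s+1}[p]\ne r_s[p]\}$$

is at most N−1. Hence rₜ converges to a play ρ. Perfect recall gives ρ ∼ π, so π ∈ W° if and only if ρ ∈ W°.

**The colouring.** For 0 ≤ j ≤ N, put

$$f_j(t)=\max\bigl(\{0\}\cup\{p\le t:\nu_t(p)\ge j\}\bigr).$$

Each fⱼ is nondecreasing, f₀(t) = t, and $f_N(t)=0$. Define $\lambda=(\lambda_0,\dots,\lambda_{N-1})$ by λⱼ(ε) = ∅ and

$$\lambda_j(\pi[t])=\{\Omega(r_t[p]):\ f_j(t-1)<p\le f_j(t)\}.$$

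This value depends only on r₀,…,rₜ. By perfect recall these depend only on the class of π[t], so λ is invariant.

It is also effectively regular. Inside the word π[t], encode another word by set variables. The statement "this word is rₛ" is MSO-definable with s as a parameter. The condition νₜ(p) ≥ j needs only counting up to N. So each value of λ is MSO-definable.

**The condition.** Let L say the following: for the largest j such that λⱼ is nonempty infinitely often, the least priority that belongs to λⱼ infinitely often is even. This condition is ω-regular.

On π, this j is the largest index for which fⱼ is unbounded. It exists because f₀(t) = t. Let D bound fⱼ₊₁, and choose T ≥ D such that rₜ[D] = ρ[D] for all t ≥ T.

We claim that for t ≥ T and p = fⱼ(t), we have rₜ[p] = ρ[p]. This is clear if p ≤ D. If p > D, then νₜ(p) ≥ j. Any later revision of this prefix would make fⱼ₊₁ at least p > D, which is impossible.

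Therefore, for t > T,

$$\lambda_j(\pi[t])=\{\Omega(\rho[p]):\ f_j(t-1)<p\le f_j(t)\}.$$

These finite intervals partition a final segment of ℕ. So the priorities that belong to λⱼ infinitely often are exactly those seen infinitely often on ρ. Thus the colour sequence is in L if and only if ρ ∈ W°, that is, if and only if π ∈ W°. ∎

## 5. Proof of Theorem A

For i < n, replace oᵢ by (o₁,…,oᵢ) and gᵢ by max(g₁,…,gᵢ). By hierarchy, (R) still holds.

Call a team game *layered* if all its relations are defined inductively by (R), where:

- oᵢ depends only on the last move;
- oᵢ₊₁(c) determines oᵢ(c);
- gᵢ(c) ≤ gᵢ₊₁(c), writing gᵢ(c) for gᵢ(oᵢ(c)).

Induction on length shows that these are hierarchical information relations. They are regular, since an automaton can maintain the set {i : x ∼ᵢ y}. So layered games satisfy the hypotheses of Theorem A. A layered game is *perfect* if oₙ(c) = c, in which case ∼ₙ is equality.

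A *reduction* is an effective construction of a new game that has a winning profile exactly when the old game does, and whose regular winning profiles translate effectively into regular winning profiles of the old game.

**Lemma 5.** Every game as in Theorem A reduces to a perfect layered game with n players.

*Proof.* Write words over A×Γ as pairs (u,x). Put (u,x) ≃ (u′,x′) if u = u′ and x ∼ₙ x′. This is a regular information relation.

Apply Theorem C to ≃ and W, obtaining λ and L. Extend λ so that it also records whether the word is empty and, if it is not, the last letter of u and the values o₁(x),…,oₙ₋₁(x). The extension is invariant by hierarchy and (R).

Apply Lemma 4 with m = 1. The values of κ form a computable finite graph, and κ maps the children of each ≃-class **onto** the successors of its image. Let v₀ = κ(ε). Every other vertex v carries a colour λ(v), a joint action act(v), and observations oᵢ(v) for i < n.

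The moves of the new game are the vertices other than v₀. Keep the actions and the maps gᵢ for i < n, and put oₙ(v) = v and gₙ ≡ n. Call an outcome (a₁,v₁)(a₂,v₂)… *legal* if v₀v₁v₂… is a path and act(vₜ) = aₜ for all t ≥ 1. The team wins if the outcome is illegal or λ(v₀)λ(v₁)… ∈ L.

*From the old game to the new.* Let σ win the old game. To certain new histories z we assign a ≃-class {u(z)}×U(z) whose κ-value is the last vertex of v₀z. Assign the root to ε.

Suppose z has been treated. Let a = σ(U(z)), which is well defined by hierarchy. For each successor v of the last vertex with act(v) = a, assign to zv a child of {u(z)}×U(z) with κ-value v. Then u(zv) = u(z)a, and U(zv) is a child of U(z).

If z ∼ᵢ z′ and both have been treated, then U(z) and U(z′) lie in one ∼ᵢ-class. For i = n this is trivial. For i < n it follows by induction on length, because both games obey (R) and oᵢ equals oᵢ(v) on U(zv). Hence σ′ᵢ(z) = σᵢ(U(z)) extends to a strategy.

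Along a legal outcome of σ′, all the classes U(z) are defined and form a branch. By König's lemma, some play π runs through this branch. Every word that is ≃-equivalent to the outcome of σ on π is itself an outcome of σ, and so belongs to W. By Theorem C, the colour sequence is in L.

*From the new game to the old.* Let σ′ win the new game. Starting from empty words, define

$$\sigma(x)=\sigma'(z(x)),\qquad u(xc)=u(x)\,\sigma(x),\qquad z(xc)=z(x)\,\kappa(u(xc),xc).$$

By induction, x ∼ₙ y implies u(x) = u(y) and z(x) = z(y). A second induction, using (R), shows that x ∼ᵢ y implies z(x) ∼ᵢ z(y). So σ is a strategy profile.

For each old play, the corresponding outcome of σ′ is legal, so its colour sequence is in L. By Theorem C, the outcome of σ is in W. If σ′ is regular, the product of automata for σ′ and κ computes σ. ∎

The next step removes the best-informed player. It uses the familiar principle that a transmitted history can be replaced by an automaton state (compare [11]).

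**Lemma 6.** Every perfect layered game with n ≥ 2 players reduces to a layered game with n−1 players.

*Proof.* Take a parity automaton for W, with state set P and priority map Ω. The new moves are pairs (s,c) ∈ P×Γ, where s announces the automaton state before the move. For i < n, put

$$o'_i(s,c)=\begin{cases}(o_i(c),s)&\text{if }g_i(c)=n,\\ o_i(c)&\text{otherwise,}\end{cases}\qquad g'_i=\min(g_i,n-1).$$

These data satisfy the conditions for a layered game. Denote its relations by ∼′ᵢ.

Player n−1 now also outputs a table F: P → Aₙ in every round. The new objective runs the parity automaton, using the value of F at the current state as the action of player n. The team wins if some announcement is false or the run is accepting.

*From the new game to the old.* Let σ′ win. Inductively annotate each old history x with true announcements, obtaining x̂. Players i < n act as σ′ does at x̂, and player n applies the table played at x̂ to the current state.

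For i < n, x ∼ᵢ y implies x̂ ∼′ᵢ ŷ. This follows by induction from (R); when gᵢ(c) = n, the two preceding histories are equal. So we obtain a strategy profile. It wins, and it is regular if σ′ is.

*From the old game to the new.* Let σ win. Let s(x) be the automaton state reached along x under σ, and write Ω(x) for its priority. Every branch of Γ\* is accepting.

We use ordinal signatures [20]. There is a map μ from Γ\* to tuples of ordinals, indexed by priorities, such that

$$\mu(xc)\le_{\Omega(x)}\mu(x),\quad\text{strictly if }\Omega(x)\text{ is odd}.\tag{5}$$

Here ≤ₖ compares the coordinates 0,…,k lexicographically. To obtain μ, set the even coordinates to 0. For odd k, put y below x if y properly extends x and k is the least priority on the path from x to y, excluding y. This relation is well founded, and coordinate k is its rank function.

By induction on length, we define a set of *truthful* new histories and a length-preserving map φ from them to Γ\*, such that:

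- **(a)** z ∼′ᵢ z′ implies φ(z) ∼ᵢ φ(z′), for i < n;
- **(b)** z ∼′ₙ₋₁ z′ and s(φ(z)) = s(φ(z′)) imply φ(z) = φ(z′).

The empty history is truthful, and φ(ε) = ε. The truthful extensions of z are the words e = z·(s(φ(z)),c). Give e the *candidate* ψ(e) = φ(z)c.

Candidates satisfy (a). If gᵢ(c) < n, this follows from (R) and (a) at the previous level. If gᵢ(c) = n, then two ∼′ᵢ-equivalent extensions have ∼′ₙ₋₁-equivalent predecessors and equal announcements. By (b), the predecessors have the same image under φ, and (R) applies.

Let φ(e) be the element of

$$\{\psi(e'):\ e'\text{ truthful},\ e'\sim'_{n-1}e,\ s(\psi(e'))=s(\psi(e))\}$$

with lexicographically least signature, breaking ties by a fixed order on histories. Then (b) holds. Since φ(e) ∼ₙ₋₁ ψ(e), hierarchy gives (a). Moreover,

$$s(\varphi(e))=s(\varphi(z)c),\qquad \mu(\varphi(e))\le\mu(\varphi(z)c).\tag{6}$$

At a truthful z, let player i < n play σᵢ(φ(z)). Let the table map s(φ(z′)) to σₙ(φ(z′)) for every truthful z′ ∼′ₙ₋₁ z, with a fixed default value elsewhere. By (a) and (b), these choices are well defined and extend to strategies.

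By (6), the true state after a truthful z is s(φ(z)). So a play without false announcements has only truthful prefixes zₜ. By (5) and (6), consecutive signatures μ(φ(zₜ)) satisfy the inequalities (5).

Suppose the least priority k seen infinitely often were odd. Then the coordinates 0,…,k of these signatures would eventually never increase lexicographically, and would decrease infinitely often. This is impossible, so the run is accepting. ∎

Apply Lemmas 5 and 6 alternately. This ends with a game of one perfectly informed player with an ω-regular objective. By the Büchi–Landweber theorem [21], that game is decidable, and a regular winning strategy can be computed whenever a winning strategy exists. Translating back proves Theorem A. ∎

### Knowledge, alternation and complexity

**Corollary 7.** In Theorem A, the objective may be an LTL formula whose atoms include:

- CTL\* state formulas with uninformed knowledge operators for arbitrary regular information relations;
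- sentences of the epistemic μ-calculus over a hierarchical regular family, also read in the uninformed semantics.

If players 1,…,n−1 are observational, one can also decide every statement

$$Q_1\sigma_1\cdots Q_{n-1}\sigma_{n-1}\ \exists\sigma_n\ (\sigma\text{ wins}),\qquad Q_i\in\{\exists,\forall\}.$$

*Proof.* Atoms of the first kind define effectively regular sets of histories, by induction on the formula and the closure properties of automata (compare [7]). Atoms of the second kind do so by Theorem B. The objective is therefore ω-regular.

For the last claim, view strategies of players i < n as functions of their observation sequences. Both translations in Lemma 5 can leave these functions unchanged. So the statement has the same truth value in the new game.

In that game all players are observational. Put a parity automaton for the objective into the arena, and quantify universally, innermost, over a perfectly informed environment. The result is a hierarchical instance of Strategy Logic with imperfect information, and such instances are decidable [6]. ∎

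Corollary 7 contains the distributed synthesis theorem of Maubert and Murano [1].

No elementary algorithm exists for Theorem A, even when n = 1. Full-information protocols with k observers are (k+1)-EXPTIME-hard [9]. Their relations have two-tape automata of exponential size, which store the observation automata's states on both histories and the set of participants unable to distinguish them.

## 6. Proof of Theorem D

All three reductions force local decisions to describe one set of configurations. This idea comes from the consensus games of Berwanger and van den Bogaard [17].

Fix a deterministic Turing machine, with a one-way infinite tape, whose accepted and rejected inputs are recursively inseparable. Write configurations as words over an alphabet C, padded with blanks □. Let R be the one-step relation between configurations of equal length; it is regular. Let B be the set of words containing the rejecting state. For an input e, let I = q₀e□⁺ be the set of padded initial configurations.

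A *certificate* is a set X ⊆ C⁺ such that

$$I\subseteq X,\qquad X\cap B=\varnothing,\qquad R(X)\subseteq X.$$

If e is rejected, there is no certificate. If e is accepted, the words reachable from I form a certificate. It is regular, because it has the form F₁ ∪ F₂□\* with F₁ and F₂ finite.

It therefore suffices to build instances in which every solution yields a certificate, and every regular certificate yields a finite-state solution.

**Parts 1 and 2.** Let Γ = (C×C) ∪ {♯₁,♯₂}. Player 1 sees the occurrences of ♯₁ and ♯₂. At ♯ⱼ she learns the j-th components of all earlier letters from C×C. She learns nothing else. This is a regular information relation.

Her actions are bits. For (w,w′) ∈ (C×C)⁺, let bⱼ be her action after (w,w′)♯ⱼ. Then b₁ is an arbitrary function of w, and b₂ is an arbitrary function of w′. Require

$$\begin{aligned}w=w'&\Rightarrow b_1=b_2,& w\in I&\Rightarrow b_1=1,\\ (w,w')\in R\wedge b_1=1&\Rightarrow b_2=1,& w\in B&\Rightarrow b_1=0.\end{aligned}\tag{7}$$

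The condition for w = w′ makes both functions the characteristic function of one set X. The other three say that X is a certificate.

Label the tree Γ\* by the last move, by the player's action, and by the regular predicates needed in (7), which a finite arena can supply. The statement bⱼ = 1 is EX(♯ⱼ ∧ action = 1). So (7) is expressed by a CTL formula, which proves part 2.

For part 1, add a perfectly informed player 2. After each (w,w′) she outputs a pair of bits. The objective requires this pair to satisfy (7). If the next move is ♯ⱼ, it also requires player 1's following action to equal the j-th bit. This is a safety objective. The team can win exactly when player 1 can satisfy (7), and regular certificates give regular profiles.

**Part 3.** An instance of opacity control [14,15] consists of a prefix-closed regular language G ⊆ E\*, a regular secret S ⊆ G, and three sets of events:

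- the controllable events $E_c$;
- the events $E_s\supseteq E_c$ seen by the supervisor;
- the events $E_o$ seen by the observer.

Let $P_s$ and $P_o$ be the projections onto $E_s$ and $E_o$. A supervisor f maps each word in $E_s^*$ to a set of disabled controllable events. The controlled language $G_f$ contains ε, and contains xa exactly when $x\in G_f$, xa ∈ G and $a\notin f(P_s(x))$. The supervisor *enforces opacity* if

$$P_o(G_f\cap S)\subseteq P_o(G_f\setminus S).$$

Take two disjoint copies $C_s,C_o$ of C and three further events *go*, *end* and *hid*. Put

$$E_c=\{\mathit{go}\},\qquad E_s=C_s\cup\{\mathit{go}\},\qquad E_o=C_o\cup\{\mathit{end}\}.$$

Write $w_s,w_o$ for the two copies of a word w. Let ⟨w,w′⟩ be the letter-by-letter interleaving of $w_s$ and $w'_o$. Define the regular languages

$$S=\{w_o\,\mathit{end}:w\in I\}\ \cup\ \{\langle w,w'\rangle\,\mathit{go}\,\mathit{end}:(w,w')\in R\},$$

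$$H=\{\mathit{hid}\,\langle w,w\rangle\,\mathit{go}\,\mathit{end}:w\in C^+\setminus B\}.$$

Let G be the prefix closure of S ∪ H.

The effect of a supervisor is determined by the set X of words w ∈ C⁺ such that *go* is enabled after the observation $w_s$. The observer's views of secret words in $G_f$ are the words $w_o\,\mathit{end}$ with w ∈ I ∪ R(X). Such a view also comes from a non-secret word of $G_f$ exactly when w ∈ X∖B. So opacity holds if and only if

$$I\cup R(X)\subseteq X\setminus B.$$

If this inclusion holds, X∖B is a certificate. Conversely, every certificate X satisfies it, and a regular X gives a finite-state supervisor. ∎
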